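# Merge the smallest part: a short proof of faster connectivity in low-rank hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beideman, Chandrasekaran, Mukhopadhyay and Nanongkai gave a fast minimum-cut algorithm for simple hypergraphs of low rank, together with a Kawarabayashi–Thorup structure theorem for them. We derive both results, in slightly stronger form, from one elementary process: repeatedly merge the smallest part of a vertex partition with a random neighbouring part. The analysis is a degree count and a geometric series. It needs no expander decomposition, no trimming or shaving, and no separate algorithm for cuts with a small side.

## 1. Results and background

Let $G=(V,E)$ be a hypergraph with $n\ge2$ vertices, $m$ hyperedges and size $p=\sum_{e\in E}|e|$. We assume that $G$ is *simple* (unweighted, with no repeated hyperedge) and that every hyperedge has at most $r$ vertices, where $r\ge 2$. Hyperedges with fewer than two vertices cross no cut and are discarded.

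For $X\subseteq V$, let $\partial X$ be the set of hyperedges meeting both $X$ and $V\setminus X$, and let $d(X)=|\partial X|$. The *connectivity* $\lambda$ is the minimum of $d(C)$ over $\emptyset\ne C\subsetneq V$. A minimiser $C$ is a *minimum cut*, with *sides* $C$ and $V\setminus C$. The minimum degree is $\delta$.

A disconnected input is handled by graph search, so we assume that $G$ is connected. Then $1\le\lambda\le\delta$ and $\delta n\le p\le rm$. We put
$$\nu=\frac{n}{\lambda^{1/(r-1)}} .$$
The notations $\tilde O$ and $\hat O$ hide polylogarithmic and subpolynomial factors respectively. A subscript $r$ also hides factors depending only on $r$.

### The theorems

Beideman, Chandrasekaran, Mukhopadhyay and Nanongkai [BCMN] proved two results.

* **Algorithm theorem.** The value $\lambda$ and a minimum cut can be found with high probability in time
$$\hat O_r\Big(p+\min\Big\{\lambda^{\frac{r-3}{r-1}}n^2,\ \ n^r/\lambda^{\frac r{r-1}},\ \ \lambda^{\frac{5r-7}{4r-4}}n^{\frac74}\Big\}\Big).\tag{1}$$
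* **Structure theorem.** Suppose $\lambda\ge r(4r^2)^r$. Then some minimum cut has a side with at most $r-\log(\lambda/(4r))/\log n$ vertices, or only $O\big(r^{9r^2+2}(6r^2/\lambda)^{1/(r-1)}m\log n\big)$ hyperedges cross minimum cuts.

We prove the following.

**Theorem A.** *There is a randomized algorithm that finds $\lambda$ and a minimum cut of $G$ with high probability in time*
$$\tilde O_r\big(p+\min\{\lambda\nu^2,\ \nu^r,\ (\lambda\nu)^{3/2}\}\big).$$

The first two terms of this minimum equal the first two terms in (1). The minimum is also at most the geometric mean of its first and third terms, which is
$$\lambda^{5/4}\nu^{7/4}=\lambda^{\frac{5r-12}{4r-4}}n^{7/4}\le\lambda^{\frac{5r-7}{4r-4}}n^{7/4}.$$
So Theorem A implies the algorithm theorem.

**Theorem B.** *Let $F$ be the union of $\partial C$ over all minimum cuts $C$ whose sides both have more than $r-\log(\lambda/2)/\log n$ vertices. Then*
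$$|F|\le 4r^{8r^2+1}\,\frac{m}{\lambda^{1/(r-1)}} .$$

If the first alternative of the structure theorem fails, then every minimum cut contributes to $F$. So Theorem B implies the structure theorem, without the factor $\log n$ and without the hypothesis on $\lambda$.

The paper [BCMN] also mentions a slower deterministic algorithm. It is not part of either theorem, and we do not reprove it.

### Previous proofs

The proof in [BCMN] extends the method of Kawarabayashi and Thorup [KT], in the form given by Saranurak [S]. For cuts with two large sides, it computes an expander decomposition, trims it, shaves it $3r^2$ times, contracts, and calls an existing minimum-cut solver. For cuts with a small side, it develops two more algorithms. One is a local search in a directed graph, and the other is a kernelization based on linear sketches.

A second proof of (1) has since become available. Isolating cuts [LP] reduce hypergraph minimum cut to maximum flow [CQ, MN], so the almost-linear-time flow algorithm [CKL+] gives time $p^{1+o(1)}$. Up to subpolynomial factors, this is the best known bound. That proof is short to cite, but its difficulty lies in the interior-point method and dynamic data structures of the flow algorithm. It does not give the structure theorem.

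For graphs ($r=2$) there are simple randomized methods, namely 2-out contraction [GNT] and star contraction [AEG+]. See [CC, EHZ] for recent simplifications of graph connectivity algorithms. I know of no earlier extension of these randomized methods that yields the hypergraph theorems.

### What is new

The new ingredient is the process of Section 2 and its guarantee, Lemma 2. In near-linear time it reduces $G$ to at most $4\nu$ vertices. With probability bounded below in terms of $r$ alone, any fixed minimum cut is either found along the way or survives.

Lemma 2 and Theorem B are proved from first principles. Theorem A then follows by calling existing solvers on the contracted hypergraph, as in the last step of [BCMN]. The only flow algorithm needed inside those solvers is the combinatorial one of Goldberg and Rao from 1998.

Several ideas are borrowed. Random contraction is due to Karger [K]. Bounding each failure probability away from 1, and separately bounding their sum, follows Ghaffari, Nowicki and Thorup [GNT]. The doubling argument is the usual one for union by size. The degree counts in Lemma 1 and at the start of Section 4 streamline a count in [BCMN].

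## 2. The merging process

Put $s=(\delta/(2r))^{1/(r-1)}$. Since $\delta\ge\lambda$ and $2r\le4^{r-1}$, we have $n/s\le4\nu$.

**Lemma 1.** *If $X\subseteq V$ and $1\le|X|\le s$, then*
$$\sum_{e\in\partial X}|e\cap X|\ \ge\ \Big(1-\frac1{2r}\Big)\delta|X|\qquad\text{and}\qquad d(X)\ge\frac{\delta|X|}{r}.$$

*Proof.* Let $v\in X$. A hyperedge inside $X$ that contains $v$ can be written as $\{v,x_1,\dots,x_{r-1}\}$ with $x_i\in X$, repetitions allowed. Since $G$ is simple, there are at most $|X|^{r-1}\le\delta/(2r)$ such hyperedges. All other hyperedges containing $v$ lie in $\partial X$. Summing over $v$ gives the first inequality. The second follows because $|e\cap X|\le r-1$ for $e\in\partial X$. ∎

> **Merge.** Start with the partition of $V$ into singletons. While some part has at most $s$ vertices:
>
> 1. Select a smallest part $X$, breaking ties by a fixed rule. Record $X$ and $d(X)$.
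> 2. Choose $e\in\partial X$ uniformly at random, and then $u\in e\setminus X$ uniformly at random.
> 3. Merge $X$ with the part containing $u$.

By Lemma 1, $\partial X$ is nonempty, so step 2 is always possible. At the end every part has more than $s$ vertices, so **at most $4\nu$ parts remain**.

A selected part is merged with a part at least as large. Hence the selected parts containing a given vertex $v$ at least double in size from one to the next. In every run, therefore, $v$ lies in at most $\log_2 n$ selected parts, and
$$\sum_{\text{selected }X\ni v}\frac1{|X|}\ \le\ 1+\frac12+\frac14+\cdots=2.\tag{2}$$

To implement the process, label each vertex by its part and keep the parts in a heap ordered by size. An iteration scans the hyperedges at the vertices of $X$ to list $\partial X$, and then relabels $X$. This takes time $O\big(\log n+r\sum_{v\in X}\deg v\big)$. So **Merge takes time $O(rp\log n)$**.

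**Lemma 2.** *Fix a minimum cut $C$. With probability at least $\rho=(2r)^{-4r^2}$, Merge records a side of $C$ or ends with $C$ being a union of parts.*

*Proof.* Call a partition *good* if $C$ is a union of its parts. Call a good partition *winning* if the process stops there or selects a side of $C$ there. We show that a winning partition is reached with probability at least $\rho$.

**One step.** Suppose the current partition is good but not winning. The selected part $X$ is then a proper subset of one side, say $X\subsetneq C$. The next partition is good exactly when $u\in C$. We bound $q=\Pr[u\notin C]$ in two ways.

First, $u\notin C$ forces the chosen hyperedge to lie in $\partial C$. By Lemma 1,
$$q\ \le\ \frac{|\partial X\cap\partial C|}{d(X)}\ \le\ \frac r\delta\sum_{e\in\partial C}\frac{|e\cap X|}{|X|}.\tag{3}$$

Second, let $A$ be the set of hyperedges of $\partial X$ that meet $C\setminus X$, and let $B=\partial X\setminus A$. Move $X$ to the other side of the cut. Every hyperedge of $B$ was cut and is no longer cut, and only hyperedges of $A$ can become newly cut. Since $C\setminus X$ is nonempty,
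$$\lambda\le d(C\setminus X)\le\lambda+|A|-|B|.$$
Thus the chosen hyperedge lies in $A$ with probability at least $1/2$. Given that it does, $u\in C$ with probability at least $1/r$. Hence $q\le1-\frac1{2r}$.

It follows that
$$1-q\ \ge\ (2r)^{-2q}.\tag{4}$$
Indeed, the left side is linear in $q$, the right side is convex, and the inequality holds at both $q=0$ and $q=1-\frac1{2r}$.

**All steps.** Let $f(\mathcal P)$ be the probability of reaching a winning partition from $\mathcal P$. Let $\mathcal P_0$ be the partition into singletons, which is good.

While $\mathcal P_i$ is not winning, let $X_i$ be its selected part and $q_i<1$ the corresponding value of $q$. Among the good partitions that can follow $\mathcal P_i$ in one step, let $\mathcal P_{i+1}$ be one that minimises $f$. Then
$$f(\mathcal P_i)\ge(1-q_i)\,f(\mathcal P_{i+1}).$$

The number of parts decreases, so this sequence ends at a winning partition, where $f=1$. The sequence is the beginning of a possible run, so (2) applies to it. Together with (3), this gives
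$$\sum_i q_i\ \le\ \frac r\delta\sum_{e\in\partial C}\ \sum_{v\in e}\ \sum_{i:\,v\in X_i}\frac1{|X_i|}\ \le\ \frac r\delta\cdot\lambda\cdot r\cdot2\ \le\ 2r^2 .$$
By (4), $f(\mathcal P_0)\ge\prod_i(1-q_i)\ge(2r)^{-4r^2}$. ∎

## 3. Proof of Theorem A

We use the following published algorithms. They apply to any connected unweighted hypergraph $H$ of rank at most $r$, with $N$ vertices and size $P$. Parallel hyperedges are allowed.

* **Estimate** [CX]. The connectivity $\lambda(H)$ can be approximated within a factor of 3 in time $O(P)$. Adding 1 gives an integer $k$ with $\lambda(H)<k\le4\lambda(H)$.
* **Sparsify** [CX]. Given $k$, one can compute in time $O(P)$ a hypergraph $H_k$ on the same vertices, of rank at most $r$ and size $O(kN)$, such that for every vertex set $S$,
$$\min\{k,d_H(S)\}\le d_{H_k}(S)\le d_H(S).$$
* **Solve.** A minimum cut of $H$ can be found with probability at least $1/2$ within each of the following time bounds:
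  * $O(PN)$, by vertex orderings [KW, Q, MW];
  * $\tilde O_r(P+N^r)$, by branching contraction [FPZ];
  * $\tilde O(P^{3/2})$, by isolating cuts. Precisely, [CQ] finds a minimum cut within a polylogarithmic factor of the time for maximum flow on $O(P)$ arcs. For polynomially bounded integer capacities, that time is $\tilde O(P^{3/2})$ [GR].

Applied directly to $G$, these tools give only $\tilde O_r(p+\min\{\lambda n^2,n^r,(\lambda n)^{3/2}\})$. The content of the theorem is that $n$ can be replaced by $\nu$, and this comes from Lemma 2.

**Algorithm.** Apply Estimate to $G$ to obtain $k$ with $\lambda<k\le4\lambda$. One *trial* consists of the following steps.

1. Run Merge. Every recorded set is a candidate cut.
2. If at least two parts remain, contract each part to a vertex, obtaining $H$. Compute $H_k$ and run the fastest of the three solvers on it. Expand the answer to a subset of $V$ and compute its cut value in $G$. This subset is one more candidate.

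For a constant $c>0$, run $\lceil(2c/\rho)\ln n\rceil$ independent trials. Return the candidate of least cut value, together with that value.

**Correctness.** Every candidate is a cut of $G$. Fix a minimum cut $C$ and consider one trial. If Merge records a side of $C$, then a minimum cut is among the candidates.

If $C$ is a union of final parts, then $\lambda(H)=\lambda<k$. By the guarantee of Sparsify, $H_k$ and $H$ have the same minimum cuts, and these expand to minimum cuts of $G$. So step 2 finds a minimum cut with probability at least $1/2$.

By Lemma 2, a trial succeeds with probability at least $\rho/2$. The probability that all trials fail is therefore at most $n^{-c}$.

**Running time.** In every trial, successful or not, $H_k$ has at most $4\nu$ vertices and size $O(\lambda\nu)$. The solver therefore takes time $\tilde O_r(\min\{\lambda\nu^2,\ \lambda\nu+\nu^r,\ (\lambda\nu)^{3/2}\})$, where $\lambda\nu\le\lambda n\le p$. The rest of the trial takes time $O(rp\log n)$, and there are $O_r(\log n)$ trials. ∎

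## 4. Proof of Theorem B

**A side with at most $s$ vertices is very small.** Let $C$ be a minimum cut with $t=|C|\le s$. Let $g$ be the number of hyperedges of $\partial C$ that contain all of $C$. Every other $e\in\partial C$ satisfies
$$|e\cap C|\le\min\{t,r\}-1\le\Big(1-\frac1r\Big)t.$$
Lemma 1 and $\delta\ge\lambda$ now give
$$\Big(1-\frac1{2r}\Big)\lambda t\ \le\ gt+(\lambda-g)\Big(1-\frac1r\Big)t,$$
which rearranges to $g\ge\lambda/2$. In particular $g>0$, so $t<r$.

Each of these $g$ hyperedges has the form $C\cup\{x_1,\dots,x_{r-t}\}$, repetitions allowed. Since $G$ is simple, $\lambda/2\le g\le n^{r-t}$. Hence $t\le r-\log(\lambda/2)/\log n$.

Consequently, every cut in the definition of $F$ has both sides larger than $s$. Merge never records such a side.

**Counting.** Run Merge, and let $H$ be obtained by contracting the final parts. Let $F'$ be the union of $\partial C$ over all minimum cuts $C$ that are unions of final parts.

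Go through these cuts in any order, deleting from $H$ the remaining hyperedges of each. Whenever a cut removes at least one hyperedge, the number of connected components increases, because that hyperedge joined the two sides and now nothing does. Since $H$ has at most $4\nu$ vertices, this happens fewer than $4\nu$ times. Each time, at most $\lambda$ hyperedges are removed. So $|F'|\le4\lambda\nu$ in every run.

On the other hand, each $e\in F$ crosses a minimum cut whose sides are never recorded. By Lemma 2, $\Pr[e\in F']\ge\rho$. Therefore
$$\rho\,|F|\ \le\ \mathbb E\,|F'|\ \le\ 4\lambda\nu\ \le\ \frac{4rm}{\lambda^{1/(r-1)}} .$$
Finally, $1/\rho=(2r)^{4r^2}\le r^{8r^2}$. ∎
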